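\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{esint}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\mbR{\mathbb{R}}
\def\mbZ{\mathbb{Z}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\be{\mathbf{e}}
\def\bv{\mathbf{v}}
\def\bY{\mathbf{Y}}
\def\mcH{\mathcal{H}}
\def\mcK{\mathcal{K}}
\def\mcR{\mathcal{R}}
\def\mcV{\mathcal{V}}
\def\eps{\varepsilon}
\def\Div{{\rm div}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The optimal growth exponent for steady Euler flows]{The optimal growth exponent in the Liouville theorem for two-dimensional steady Euler flows}
\author{Claude}
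\date{Autonomous unpublished manuscript}


\begin{abstract}
Hamel and Nadirashvili proved that a steady Euler flow in the plane whose speed is bounded above and away from zero is a parallel shear flow. We show that the upper bound can be replaced by $|\bv|=O(|x|^\gamma)$ for any $\gamma<1$. The exponent is optimal, because $\bv=(-x_2,1)$ is a steady flow that is not a shear flow. We also describe the exceptions. If a non-shear flow has polynomial growth and speed bounded away from zero, then its directions fill exactly an open semicircle, and its Bernoulli function is unbounded above and below. As a consequence, rigidity in the half-plane holds under any polynomial growth. No assumption is made on the vorticity or on the direction of the flow.

The proofs rest on the curves along which the flow is tangent to a circular flow.
\end{abstract}

\maketitle

\section{Introduction}

We consider solutions $\bv\in C^2(\overline\Omega)$ of the steady incompressible Euler system
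\begin{equation}\label{Euler}
\bv\cdot\nabla\bv+\nabla P=0,\qquad \Div\,\bv=0\qquad\hbox{in }\Omega,
\end{equation}
where $\Omega$ is the plane or the half-plane $\mbR^2_+=\mbR\times(0,\infty)$. In the half-plane we require $v_2=0$ on the boundary. A \emph{parallel shear flow} is a solution whose velocity is everywhere parallel to one fixed vector.

The basic rigidity theorem for \eqref{Euler} is due to Hamel and Nadirashvili \cite{HN17,HN19}: in both domains, a flow with
\[
0<\inf|\bv|\le\sup|\bv|<\infty
\]
is a parallel shear flow. De Regibus and Ruiz \cite{DR} showed that the lower bound cannot be weakened to $|\bv|>0$. Some upper bound is needed as well. This is shown in \cite{HN19} by the exponentially growing flow
\begin{equation}\label{ex-cosh}
\bv=(-\cosh x_1,\ x_2\sinh x_1),\qquad P=\tfrac12\big(x_2^2-\cosh^2x_1\big).
\end{equation}
There is a slower example, in which particles move on parabolas under a constant force:
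\begin{equation}\label{ex-parabola}
\bv=(-x_2,1),\qquad P=x_1 .
\end{equation}
This paper determines how fast a non-shear flow with $\inf|\bv|>0$ has to grow.

Earlier approaches use one of the two conjugate linear equations
\begin{equation}\label{linear}
\Div\big(|\bv|^2\nabla\theta\big)=0,\qquad \Div\big(|\bv|^{-2}\nabla P\big)=0,
\end{equation}
where $\theta$ is the flow angle. The proof in \cite{HN19} applies Moser's theory to the first equation. Gui, Li, Xie and Xu \cite{GLXX} work with the second. They extend the theorem to $H^1_{\rm loc}$ flows, and they prove rigidity without an upper bound on the speed when $\nabla P\in L^p$ for some $p\in[1,2]$. Gui, Xie and Xu \cite{GXX} allow stagnation points and the growth $|\bv|=O(\sqrt{\log|x|})$, for flows that omit a direction. In a strip no upper bound is needed; see \cite{HN17} and the recent characterization \cite{GWXY}.

The logarithm in \cite{GXX} comes from the linear Liouville argument used for De Giorgi's conjecture \cite{BCN,GG,AC,Mos}; see also \cite{Far} for solutions without critical points. The power of the radius in that linear theorem cannot be increased \cite{Vil}. To admit a positive power of $|x|$, one therefore has to use more of the Euler system than \eqref{linear}.

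\subsection{Main results}
Our hypothesis is that, for some $\gamma\ge0$ and $0<m\le C<\infty$,
\begin{equation}\label{growth}
m\le|\bv(x)|\le C(1+|x|)^\gamma\qquad\hbox{for all }x\in\Omega .
\end{equation}

\begin{theorem}\label{thm-main}
Let $\bv\in C^2(\mbR^2)$ solve \eqref{Euler} and satisfy \eqref{growth} with $\gamma<1$. Then $\bv$ is a parallel shear flow. The conclusion fails for $\gamma=1$.
\end{theorem}

The last assertion is example \eqref{ex-parabola}. The next theorem shows that every non-shear flow of polynomial growth shares two features of that example.

\begin{theorem}\label{thm-structure}
Let $\bv\in C^2(\mbR^2)$ solve \eqref{Euler} and satisfy \eqref{growth} with any $\gamma\ge0$. If $\bv$ is not a parallel shear flow, then the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set of directions $\{\bv(x)/|\bv(x)|:x\in\mbR^2\}$ is an open semicircle.
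\item The Bernoulli function $P+\frac12|\bv|^2$ is unbounded above and unbounded below.
\end{enumerate}
\end{theorem}

\begin{coro}\label{coro-half}
Let $\bv\in C^2(\overline{\mbR^2_+})$ solve \eqref{Euler} with $v_2=0$ on the boundary, and satisfy \eqref{growth} with any $\gamma\ge0$. Then $\bv=(v_1(x_2),0)$.
\end{coro}

We add three comments.

\begin{remark}
Exponential growth cannot be allowed in Theorem \ref{thm-structure}\,(ii) or in Corollary \ref{coro-half}. The flow \eqref{ex-cosh} is tangent to the $x_1$-axis, and its Bernoulli function is nonnegative.
\end{remark}

\begin{remark}
Taking $\bv=\nabla^\perp u$ gives a symmetry theorem for $\Delta u=f(u)$, with $f$ arbitrary. A solution $u\in C^3(\mbR^2)$ with $0<m\le|\nabla u|\le C(1+|x|)^\gamma$ and $\gamma<1$ depends on one variable only. No monotonicity or stability is assumed. The function $x_1+x_2^2/2$ shows that the exponent is optimal.
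\end{remark}

\begin{remark}
We do not decide the borderline case $|\bv|=o(|x|)$. We work with the regularity of \cite{HN19}, and we do not treat the $H^1_{\rm loc}$ class of \cite{GLXX}.
\end{remark}

\subsection{Key ingredients of the proofs}
As in \cite{GLXX}, we exploit the conjugacy between the pressure and the flow angle. We combine it with Bernoulli's law.

\subsubsection{Contact curves}
Let $\psi$ be the stream function. A circular flow with the same Bernoulli function as $\bv$ has a pressure of the form $\Pi(\psi)$. At every point of the curve $\{P=\Pi(\psi)\}$, some translate of that circular flow is tangent to $\bv$. The center of the translate moves monotonically along the curve, in the direction of the flow or against it. This exact property replaces the Harnack inequality for \eqref{linear}, which is not available here. Comparison with a transitive family of special solutions is a known idea, used for instance in \cite{Mira}.

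\subsubsection{The range of the flow angle}
Near a point where $\theta$ is almost maximal, contact curves can escape on one side only. A length--area argument shows that, at most scales, they do escape, and so they form long and almost straight crossings. The crossings belonging to the largest and the smallest angle are disjoint, hence parallel. All intermediate level curves of $\theta$ are then trapped in a thin strip. A second length--area argument shows that their angles fill at most a half-turn. This gives Theorem \ref{thm-structure}.

\subsubsection{The exponent}
The flow now makes a U-turn. One contact curve gives an almost exact value for the force that turns it. Since $\psi$ is monotone, a calibration bounds this force by the energy of any one-dimensional competitor, in the spirit of \cite{AAC}. We choose competitors modelled on \eqref{ex-parabola}. The resulting inequality is linear in the momentum flux, and a Mellin transform yields $\gamma\ge1$.

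Section \ref{sec-prelim} introduces the curves that we use. Section \ref{sec-cross} constructs the long crossings. Section \ref{sec-angle} proves Theorem \ref{thm-structure} and Corollary \ref{coro-half}, and Section \ref{sec-exponent} proves Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

From now on $\bv$ is a non-shear flow in the plane that satisfies \eqref{growth}, scaled so that $q:=|\bv|\ge1$. We write $x^\perp=(-x_2,x_1)$ and
\[
\bv=\nabla^\perp\psi,\qquad \nabla\psi=q\,\be,\qquad \be=(\cos\theta,\sin\theta).
\]
Here $\psi\in C^3$ and $P,\theta\in C^2$, and $\theta$ is not constant.

The field $\nabla\psi/q^2$ is bounded. Its flow therefore identifies $\mbR^2$ with $\{\psi=0\}\times\mbR$. It follows that every streamline $S_c=\{\psi=c\}$ is a single properly embedded line, as was shown in \cite{HN19}. We also obtain global coordinates $(s,\psi)$ in which the lines $s={\rm const}$ are gradient lines of $\psi$. By Bernoulli's law there is $F\in C^2(\mbR)$ such that
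\begin{equation}\label{Bernoulli}
q^2=2\big(F(\psi)-P\big)\ge1,\qquad \Delta\psi=F'(\psi).
\end{equation}
Differentiating \eqref{Bernoulli} gives
\begin{equation}\label{conjugate}
q^2\nabla\theta=\nabla^\perp P .
\end{equation}
Thus $\theta$ is strictly monotone along regular level curves of $P$, and $P$ is strictly monotone along regular level curves of $\theta$. Conservation of momentum says that there is a \emph{force potential} $\bY=(Y_1,Y_2)$ with
\begin{equation}\label{force}
d\bY=\nabla\psi\,d\psi+P\,dx .
\end{equation}

\subsection{Isoclines}
An \emph{isocline} is a component of a regular level set of $\theta$. It is a proper line. Each of its points divides it into an \emph{ascending ray}, on which $P$ increases, and a \emph{descending ray}. Part (i) below is a version of Gross's star theorem \cite{Nev}.

\begin{lemma}\label{lem-iso}
\textup{(i)} There is a set $\mcV\subset\mbR$ of full measure, consisting of regular values of $\theta$, such that $P$ maps every isocline with angle in $\mcV$ onto $\mbR$. Along an ascending ray of such an isocline, either $\psi\to+\infty$ and $F(+\infty)=+\infty$, or $\psi\to-\infty$ and $F(-\infty)=+\infty$.

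\textup{(ii)} If $z$ lies on the descending ray from $z_0$, and $[z_0,z]$ is the arc between them, then
\begin{equation}\label{hysteresis}
\be\cdot(z-z_0)\le\mcH^1\big([z_0,z]\cap\{\psi\ge\psi(z_0)\}\big).
\end{equation}
\end{lemma}

\begin{proof}
(i) Choose compactly supported $\eta_j$ with $\eta_j=1$ on $B_j$ and $\int|\nabla\eta_j|^2\le2^{-j}$. By the coarea formula and \eqref{conjugate},
\[
\int_{\mbR}\int_{\{\theta=\vartheta\}}\frac{|\nabla\eta_j|^2}{|\nabla P|}\,d\mcH^1d\vartheta\le\int\frac{|\nabla\eta_j|^2}{q^2}\le2^{-j}.
\]
So the inner integral tends to zero for almost every $\vartheta$. On any ray in $\{\theta=\vartheta\}$ we have $\int|\nabla\eta_j|\,d\mcH^1\ge1$ for large $j$. The Cauchy--Schwarz inequality then gives $\int|\nabla P|\,d\mcH^1=\infty$ on the ray. The second assertion follows from $F(\psi)>P$.

(ii) Let $\bar c=\psi(z_0)$ and
\[
G(c,p)=\int_{\min\{c,\bar c\}}^{\bar c}\max\{1,2(F(t)-p)\}^{-1/2}\,dt .
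\]
Then $G\ge0$, and $G$ is nondecreasing in $p$. On the ray $\be$ is constant, $\be\cdot dx=d\psi/q$ and $dP<0$. Hence $dG(\psi,P)\le-\mathbf 1_{\{\psi<\bar c\}}\,\be\cdot dx$. Since $G$ vanishes at $z_0$, the part of the arc in $\{\psi<\bar c\}$ makes a nonpositive contribution to $\be\cdot(z-z_0)$.
\end{proof}

\subsection{Contact curves}
Suppose that constants have been added to $P$ and $\psi$ in such a way that
\begin{equation}\label{normal}
F(0)=\tfrac14,\qquad F>\tfrac14\ \hbox{ on }(0,\infty),\qquad F(+\infty)=+\infty .
\end{equation}
The parallel flow with zero pressure has speed, width and momentum flux
\[
V=\sqrt{2F},\qquad N(c)=\int_0^c\frac{dt}{V(t)},\qquad \sigma(c)=\int_0^cV(t)\,dt .
\]
For $\kappa\neq0$, the \emph{circular profile} $(\Pi,\rho)=(\Pi_\kappa,\rho_\kappa)$ is the solution, for $c\ge0$, of
\begin{equation}\label{profile}
\Pi'=\frac Qr,\qquad \rho'=\frac1Q,\qquad \Pi(0)=\rho(0)=0,
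\end{equation}
where
\[
Q=\sqrt{2(F-\Pi)},\qquad r=\frac1\kappa+\rho .
\]
It is defined as long as $Q>0$ and $r\neq0$. These are the pressure, speed and signed radius of a circular flow. For $\kappa>0$ we have
\begin{equation}\label{easy}
0\le\Pi\le\kappa\sigma,\qquad \rho\ge N .
\end{equation}
We denote the inverse functions of $N$ and $\rho_\kappa$ by $U$ and $U_\kappa$, and give them the value $+\infty$ where they are undefined.

Put $\Theta=P-\Pi(\psi)$. A \emph{contact curve} is a regular arc of $\{\Theta=0\}$, oriented by $\nabla^\perp\Theta$. On it $Q(\psi)=q\ge1$. Since $Q(0)^2=\frac12$, a contact curve stays away from $S_0$.

Zero need not be a regular value of $\Theta$. However, the solution map of \eqref{profile} in the variables $(\Pi,r)$ is a local $C^2$ diffeomorphism. By the parametric Sard theorem, zero becomes a regular value after an arbitrarily small change of the data $(\Pi(0),\kappa)$. When we use a single profile on a compact interval of levels, we make this change without comment. It perturbs all our estimates by arbitrarily small amounts.

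\begin{lemma}\label{lem-contact}
Let $\ba=x-r(\psi)\be$ and $\omega=q^{-2}|\nabla\Theta|\,d\mcH^1$. Along a contact curve,
\begin{equation}\label{center}
d\ba=-r\,\be^\perp\omega,\qquad d\bY=d(\Pi r\be)+\Pi\,d\ba .
\end{equation}
\end{lemma}

\begin{proof}
On the curve $q=Q$. So \eqref{conjugate} gives $\nabla^\perp\Theta=q^2(\nabla\theta-\be^\perp/r)$, that is, $d\theta-r^{-1}\be^\perp\cdot dx=\omega$. Also $\be\cdot dx=d\psi/Q=dr$. Hence
\[
d\ba=\be^\perp(\be^\perp\cdot dx-r\,d\theta)=-r\be^\perp\omega .
\]
Finally $Q\,d\psi=r\,d\Pi$, so \eqref{force} reads $d\bY=r\be\,d\Pi+\Pi\,d(r\be)+\Pi\,d\ba$.
\end{proof}

\begin{lemma}\label{lem-kappa}
There is an absolute constant $\delta_0>0$ with the following property. If $|\kappa|\rho\le\delta_0$ and $Q^2\ge2|\Pi|$ on $[0,c]$, then at the level $c$
\[
\partial_\kappa\Pi\ge\frac{c^2}{2\rho},\qquad 0\le|\kappa|\,\partial_\kappa\rho\le\frac23\rho .
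\]
\end{lemma}

\begin{proof}
Write a dot for $\partial_\kappa$, and let $\mu=\int_0^cQ$. Differentiating \eqref{profile} gives
\[
(r\dot\Pi)'=\frac Qr\big(\kappa^{-2}-\dot\rho\big),\qquad \dot\rho'=\frac{\dot\Pi}{Q^3}.
\]
We have $\Pi=(1+O(\delta_0))\kappa\mu$. As long as $\kappa^2|\dot\rho|\le\delta_0$, the first equation gives $\dot\Pi=(1+O(\delta_0))\mu$. The second then gives
\[
0\le|\kappa|\dot\rho'\le(1+O(\delta_0))\frac{|\Pi|}{Q^3}\le\frac23\rho' .
\]
Thus $\kappa^2\dot\rho\le\frac23\delta_0$, and the estimates persist up to $c$. Finally, $c^2\le\mu\rho$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Long crossings at extremal angles}\label{sec-cross}

This section proves the following statement, for arbitrary $\gamma$.

\begin{prop}\label{prop-cross}
Let $T$ be a component of $\{\theta>b\}$ with $\theta^*=\sup_T\theta<\infty$, and let $x^*\in T$. Put $\be_*=(\cos\theta^*,\sin\theta^*)$. For $\eps\in(0,1)$ let
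\[
\mcR_k=\{x:\ |x\cdot\be_*^\perp|\le2^k,\ |x\cdot\be_*|\le\eps2^k\}.
\]
Then for all positive integers $k$ outside a set of upper density at most $\eps$, some connected subset of $T\cap\mcR_k$ contains $x^*$ and meets both short sides of $\mcR_k$.
\end{prop}

\begin{proof}
Rotate so that $\theta^*=\pi/2$, and put $\beta=\pi/2-\theta$. Then $\beta\ge0$ in $T$. The function $\theta$ is not constant in $T$, since otherwise $T$ would be closed.

We fix, in this order, a large $K$, a small $\delta$ and a small $\beta_0$. We write
\[
M=250/\delta,\qquad \ell=2^k,\qquad R=\eps\ell/8,
\]
and always take $k$ large. Constants $C$ do not depend on $k$.

Choose $\beta_0$ so that $\pi/2-\beta_0\in\mcV$, and take an isocline in $T$ on which $\beta=\beta_0$. After replacing $\psi(x)$ by $-\psi(-x)$ if necessary, we have $\psi\to+\infty$ on its ascending rays. Fix a level $c_*$, and take a point $x_0$ on the isocline with $\psi(x_0)>c_*$ and $P(x_0)>F(c_*)$. Subtract $P(x_0)$ from $P$ and $F$. Then $F(c_*)<0$, and $F\ge\frac12$ on $[\psi(x_0),\infty)$. We move the largest root of $F=\frac14$ to the level zero. Now \eqref{normal} holds, and $\psi(x_0)>0$.

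For small $|\kappa|$, the set $\{P=\Pi_\kappa(\psi)\}$ meets the isocline at a point $x_\kappa$ close to $x_0$. Let $\Sigma_\kappa$ be the contact curve that starts at $x_\kappa$. For each sign $\pm$, call $k$ \emph{bad} if no connected subset of $T\cap\mcR_k$ joins $x^*$ to the side $x_1=\pm\ell$. We must show that the bad indices have small density.

\medskip
{\bf Step 1: Confinement.}
Let $4\beta_0\le\pm\kappa\ell\le\delta$. Follow $\Sigma_\kappa$ as long as $|x_1|<\ell$ and $\rho(\psi)<7R$. There $|\kappa r-1|\le\delta$. By \eqref{center},
\[
da_1=r\cos\beta\,\omega,\qquad da_2=-r\sin\beta\,\omega,\qquad \pm x_1=\pm a_1+|r|\sin\beta .
\]
At the starting point, $\pm a_1\ge-\ell/2$. As long as the curve is in $T$ and $\beta<\pi/2$, the quantity $\pm a_1$ increases and $\sin\beta\ge0$. Therefore
\[
\pm x_1\ge-\ell/2,\qquad |r|\sin\beta\le3\ell/2 .
\]
In particular $\beta\le3\delta$, so the curve never leaves $T$ if $3\delta<\theta^*-b$. Since $a_1$ varies by at most $3\ell/2$, we get
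\begin{equation}\label{omega}
\int_{\Sigma_\kappa}\omega\le2|\kappa|\ell .
\end{equation}
Moreover $a_2$ varies by $O(\delta\ell)$, and $|r|(1-\cos\beta)=O(\delta\ell)$. From $x_2=a_2+r\cos\beta$ we obtain $|x_2-\rho(\psi)|\le R$ for small $\delta$. So the curve lies in $T\cap\mcR_k$, and the only short side it can reach is $x_1=\pm\ell$.

The curve does not close up, because $a_1$ is strictly monotone. A fixed compact subset of $T$ joins $x^*$ to $x_\kappa$. Consequently, if $k$ is bad, and the profile is defined on $[0,c]$ with $\rho(c)\le7R$, then $\Sigma_\kappa$ meets every level in $(\psi(x_\kappa),c)$ inside $\mcR_k$. By \eqref{growth},
\begin{equation}\label{apriori}
c\le C\ell^{1+\gamma},\qquad 1\le Q\le C\ell^\gamma\ \hbox{ on }(\psi(x_\kappa),c).
\end{equation}

\medskip
{\bf Step 2: The length--area inequality.}
Let $I_k=\{\kappa:4\beta_0\le\pm\kappa\ell\le1/(2M)\}$. Let $\fint$ denote the average over $I_k$ with respect to $d\kappa/|\kappa|$. Suppose that $k$ is bad, and that for all $\kappa\in I_k$ we have $Q^2\ge2|\Pi|$ as long as $\rho\le2R$. We claim that
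\begin{equation}\label{jump}
\fint\log\frac{U_\kappa(2R)}{U_\kappa(R)}\ge B,
\end{equation}
where $B$ does not depend on $k$, and $B\to\infty$ as $\beta_0\to0$.

By Lemma \ref{lem-kappa}, the set $\{\kappa\in I_k:\rho_\kappa(c)<2R\}$ is an interval on which $\partial_\kappa\Pi(c)>0$. So the equation $P=\Pi_\kappa(\psi)$, with $\rho_\kappa(\psi)<2R$, defines a $C^2$ function $\kappa(x)$ with $|\nabla\kappa|=|\nabla\Theta|/\partial_\kappa\Pi$. Almost every $\kappa$ is a regular value of it.

For such $\kappa$, let $\Sigma'_\kappa$ be the part of $\Sigma_\kappa$ on which $R<\rho(\psi)<2R$. There $\partial_\kappa\Pi\ge U_\kappa(R)^2/(4R)$. Since $|d\rho(\psi)|\le d\mcH^1$, and $Q\,d\rho=d\psi$, we also have
\[
\int_{\Sigma'_\kappa}\frac{d\mcH^1}{q}\ge\int_R^{2R}\frac{d\rho}{Q}\ge\frac{R^2}{U_\kappa(2R)} .
\]
By \eqref{omega} and the Cauchy--Schwarz inequality,
\[
\int_{\Sigma'_\kappa}\frac{d\mcH^1}{|\nabla\Theta|}\ge\frac{R^4}{2|\kappa|\ell\,U_\kappa(2R)^2}.
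\]
The coarea formula now gives
\[
4\eps\ell^2=|\mcR_k|\ge\frac{R^3}{8\ell}\int_{I_k}\Big(\frac{U_\kappa(R)}{U_\kappa(2R)}\Big)^2\frac{d\kappa}{|\kappa|}.
\]
So the last integral is at most $2^{14}\eps^{-2}$. The total mass of $d\kappa/|\kappa|$ on $I_k$ is $\log(1/(8M\beta_0))$. Jensen's inequality yields \eqref{jump}.

\medskip
{\bf Step 3: The side $x_1=-\ell$.}
For $\kappa<0$ we have $\Pi\le0$, so $Q^2\ge2|\Pi|$ always holds. By Lemma \ref{lem-kappa}, $|\kappa|^{2/3}\rho_\kappa(c)$ is nondecreasing in $|\kappa|$ as long as $|\kappa|\rho_\kappa(c)\le\delta_0$. Hence
\[
U_{\kappa/2}(2R)\ge U_\kappa(R),\qquad U_{\kappa/8}(8R)\ge U_\kappa(2R)\qquad(\kappa\in I_k).
\]
It follows that $m_k=\fint\log U_\kappa(R)$ is nondecreasing in $k$. If $k$ is bad, then \eqref{jump} and \eqref{apriori} give
\[
m_{k+3}\ge m_k+B,\qquad m_k\le(1+\gamma)k+C .
\]
The bad indices therefore have upper density at most $3(1+\gamma)/B$.

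\medskip
{\bf Step 4: The side $x_1=\ell$.}
For $\kappa>0$ the pressure $\Pi$ may come close to $F$. To measure this, put $L=\sigma/F$. We distinguish two cases.

{\bf Case A:} $L\le M\ell$ wherever $N\le2R$. By \eqref{easy}, for $\kappa\in I_k$ we have $\Pi\le F/2$ on that range. Hence $Q^2\ge2\Pi$ and $N\le\rho\le\sqrt2N$ there. If $k$ is bad, \eqref{jump} and \eqref{apriori} give
\[
\log U(2R)\ge\log U(R/2)+B,\qquad \log U(R/2)\le(1+\gamma)k+C .
\]
These indices have upper density at most $2(1+\gamma)/B$.

{\bf Case B:} the first level $c'$ at which $L=M\ell$ satisfies $N(c')\le2R$. Let $\Xi(\lambda)$ be the value of $\sigma$ at the first level where $L=\lambda$, or $+\infty$ if there is none. Then $\Xi$ is nondecreasing, and $\Xi(\lambda)\sim\lambda/4$ as $\lambda\to0$. Put
\[
\xi_j=\log_2\Xi(2^jM)-Kj\qquad(j\in\mbZ),
\]
and call $k$ \emph{minimal} if $\xi_k\le\xi_j$ for all $j\le k$.

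Suppose that $k$ is bad. The profile with $\kappa=1/(2M\ell)$ has $\Pi\le F/2$ and $\rho\le3R$ on $[0,c']$. So \eqref{apriori} gives $\sigma(c')=\int V^2\,dN\le C\ell^{1+2\gamma}$, and hence $\xi_k\le(1+2\gamma-K)k+C$. The running minimum of $\xi_j$ decreases only at minimal indices, each time by at most $K$. Thus at most $(1+2\gamma)k/K+C$ indices in $[1,k]$ are not minimal.

We now show that a large minimal $k$ in Case B is not bad. It follows that the bad indices of Case B have upper density at most $(1+2\gamma)/K$.

Minimality gives
\begin{equation}\label{peak}
\Xi(\lambda)\ge\Xi(M\ell)\Big(\frac{\lambda}{2M\ell}\Big)^K\qquad(0<\lambda\le M\ell).
\end{equation}
Let $\nu=1/(2K)$, and let $c_\dagger$ minimize
\[
F\sigma^{\nu-1}e^{N/R}=\sigma^\nu e^{N/R}/L\qquad\hbox{on }(0,c'].
\]
A dagger denotes values at $c_\dagger$. Compare $c_\dagger$ with $c'$, and use $\sigma_\dagger\ge\Xi(L_\dagger)$ and \eqref{peak}. This gives $(L_\dagger/2M\ell)^{1/2}\le e^2L_\dagger/(M\ell)$. Hence
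\[
M\ell/110\le L_\dagger\le M\ell .
\]
In particular, $c_\dagger$ and $F_\dagger$ tend to infinity with $k$.

Let $0<\kappa\le2/L_\dagger$, so that $\kappa\ell\le\delta$. Suppose that the profile exists on $[0,c_\dagger]$ with $\rho\le7R$. We have
\[
Q\ge V-2\Pi/V,\qquad r\Pi\le(1+\delta)\sigma,\qquad r\ge4R .
\]
If $\delta\le\nu$, it follows that
\[
\frac{\Pi'}{\Pi}\ge(1-\nu)\frac V\sigma-\frac1{2RV}.
\]
So $\Pi\sigma^{\nu-1}e^{N/2R}$ is nondecreasing. By the choice of $c_\dagger$,
\[
\frac\Pi F\le\frac{\Pi_\dagger}{F_\dagger}\,e^{-(N_\dagger-N)/2R}\qquad\hbox{on }[0,c_\dagger].
\]
Therefore
\[
\rho_\dagger\le\int_0^{2R}\big(1-e^{-n/2R}\big)^{-1/2}dn<6R .
\]
These two bounds allow us to increase $\kappa$ from zero, with the profile defined on all of $[0,c_\dagger]$, until $F_\dagger-\Pi_\dagger=\frac14$ or $\kappa=2/L_\dagger$. Throughout,
\[
\kappa\sigma_\dagger\ge\Pi_\dagger\ge\frac{\kappa}{1+\delta}\big(\sigma_\dagger-4RF_\dagger\big)\ge\frac23\kappa\sigma_\dagger .
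\]
The value $\kappa=2/L_\dagger$ would give $\Pi_\dagger>F_\dagger$. So we reach $F_\dagger-\Pi_\dagger=\frac14$, and at that moment $\kappa\ge1/(2L_\dagger)\ge1/(2M\ell)$. Step 1 applies to this profile, and $Q_\dagger<1$. By \eqref{apriori}, $k$ is not bad.

\medskip
Altogether the bad indices have upper density at most $5(1+\gamma)/B+(1+2\gamma)/K$. This is less than $\eps$ when $K$ is large and $\beta_0$ is small.
\end{proof}

By reflection, Proposition \ref{prop-cross} also holds for components of $\{\theta<a\}$, with the infimum in place of the supremum.

\section{The range of the flow angle}\label{sec-angle}

By Lemma \ref{lem-iso}, after replacing $\bv$ by $-\bv$ if necessary, we may assume that
\begin{equation}\label{side}
F(+\infty)=+\infty .
\end{equation}

Take two points with $\theta(x_-)<\theta(x_+)$, and let $J$ be the segment from $x_-$ to $x_+$. For $\vartheta\in\mcV$ between these two values, consider the component of $\{\theta>\vartheta\}$ that contains $x_+$. Exactly one isocline $\Gamma_\vartheta$ on its boundary separates it from $x_-$. The lines $\Gamma_\vartheta$ are disjoint, and they are ordered by $\vartheta$ between $x_-$ and $x_+$. Let $z_\vartheta$ be the first point of $J$ on $\Gamma_\vartheta$, and let $\Gamma^-_\vartheta$ be the descending ray from $z_\vartheta$. By \eqref{conjugate}, the side of $x_+$ is on the right when we travel in the descending direction.

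Let $E$ be a disk or a rectangle that contains $J$, and also the smallest arc of $\Gamma_\vartheta$ containing $\Gamma_\vartheta\cap J$. Then the arc of $\Gamma_\vartheta\cap E$ through $z_\vartheta$ is a crosscut of $E$ that separates $x_-$ from $x_+$. If $E$ runs through an exhaustion of the plane, the measure of the set of $\vartheta$ for which this fails tends to zero.

\begin{lemma}\label{lem-area}
Let $I$ be a measurable set of such values $\vartheta$. Let $c\in[-\infty,\infty)$ satisfy $\inf_{(c,\infty)}F>-\infty$. If $E_k\subset B_{2^{k+1}}$ and $|E_k|\le\eta\,4^k$, then
\[
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n2^{-k}\int_I\mcH^1\big(\Gamma^-_\vartheta\cap E_k\cap\{\psi\ge c\}\big)\,d\vartheta\le\sqrt{3\gamma\eta|I|}.
\]
\end{lemma}

\begin{proof}
Put $w=\sum_{k=1}^n2^{-k}\mathbf 1_{E_k}$. Then
\[
\int w^2\le\eta\sum_{j,k\le n}2^{-|j-k|}\le3\eta n .
\]
Let $F_0=\inf_{(c,\infty)}F$ and $A_\vartheta=\Gamma_\vartheta^-\cap B_{2^{n+1}}\cap\{\psi\ge c\}$. On $A_\vartheta$ we have
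\[
q^2\ge\max\{1,2(F_0-P)\},\qquad -C4^{\gamma n}\le P\le\max_JP .
\]
Since $P$ is monotone on the ray,
\[
\int_{A_\vartheta}|\nabla\theta|\,d\mcH^1=\int_{A_\vartheta}\frac{|dP|}{q^2}\le\gamma n+C .
\]
By the Cauchy--Schwarz inequality and the coarea formula,
\[
\Big(\int_I\int_{A_\vartheta}w\,d\mcH^1d\vartheta\Big)^2\le|I|(\gamma n+C)\int w^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop-angle}
The range of $\theta$ is an open interval of length $\pi$, and $\inf F=-\infty$. For a dense set of $\vartheta\in\mcV$ in that interval, there is an isocline of angle $\vartheta$ on whose descending rays $\inf\psi=-\infty$.
\end{prop}

\begin{proof}
{\bf Step 1: $\theta$ is bounded.}
Let $I=(\theta(x_-),\theta(x_+))$ and $E_k=B_{2^k}$. Let $\alpha_k(\vartheta)$ be the polar angle of the point where $\Gamma^-_\vartheta$ first leaves $E_k$. The crosscuts are ordered and have the same orientation. So, outside a set of measure $o(1)$, the function $\alpha_k$ is monotone with total variation at most $2\pi$.

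Cut $I$ into intervals of length $2\pi$ and a remainder. On all but twelve of these intervals, $\alpha_k$ oscillates by at most $\pi/6$. Each such interval contains a set of measure $\pi/3-o(1)$ on which $\cos(\vartheta-\alpha_k(\vartheta))\ge\frac12$. For these $\vartheta$, inequality \eqref{hysteresis} gives
\[
\mcH^1\big(\Gamma^-_\vartheta\cap E_k\cap\{\psi\ge c\}\big)\ge2^{k-1}-C,\qquad c=\min_J\psi .
\]
Lemma \ref{lem-area} applies because of \eqref{side}. It yields
\[
\tfrac12\big(|I|/6-5\pi\big)\le\sqrt{3\pi\gamma|I|}.
\]
So $|I|$ is bounded independently of $x_\pm$.

\medskip
{\bf Step 2: Two parallel crossings.}
Let $\inf\theta<a<b<\sup\theta$. Choose $x_\pm$ with $\theta(x_-)<a$ and $\theta(x_+)>b$. Let $T_+$ and $T_-$ be the components of $\{\theta>b\}$ and $\{\theta<a\}$ that contain $x_+$ and $x_-$. Put $\theta_+^*=\sup_{T_+}\theta$ and $\theta_-^*=\inf_{T_-}\theta$.

Outside a set of $k$ of upper density $2\eps$, Proposition \ref{prop-cross} provides connected sets $X_\pm\subset T_\pm$ that contain $x_\pm$ and cross the corresponding rectangles lengthwise. These sets are disjoint. If the two rectangles were not parallel, the sets would intersect for small $\eps$. Hence
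\begin{equation}\label{parallel}
\theta_+^*-\theta_-^*\in\{\pi,2\pi,\dots\}.
\end{equation}
After a rotation, both rectangles equal $\mcR_k=[-2^k,2^k]\times[-\eps2^k,\eps2^k]$.

\medskip
{\bf Step 3: The intermediate isoclines.}
For $\vartheta\in(a,b)$ and large admissible $k$, the crosscut of $\mcR_k$ formed by $\Gamma_\vartheta$ separates $X_+$ from $X_-$. So it joins the two short sides. The side $x_1=d_k2^k$, $d_k=\pm1$, on which its descending end lies depends only on whether $X_+$ is above or below $X_-$. In particular $d_k$ does not depend on $\vartheta$. By \eqref{hysteresis},
\[
\mcH^1\big(\Gamma^-_\vartheta\cap\mcR_k\cap\{\psi\ge\min_J\psi\}\big)\ge2^k(d_k\cos\vartheta-\eps)-C .
\]
Lemma \ref{lem-area} with $\eta=4\eps$ gives
\[
(1-2\eps)\min_{d=\pm1}\int_a^b(d\cos\vartheta-\eps)_+\,d\vartheta\le\sqrt{12\gamma\eps(b-a)}.
\]
Letting $\eps\to0$, we see that $\cos\vartheta$ does not change sign on $(a,b)$. Thus $b-a\le\pi$. Since $a$ and $b$ are arbitrary, \eqref{parallel} shows that the range of $\theta$ has length $\pi$. It is open by the strong maximum principle for \eqref{linear}.

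The descending part of each crosscut has length at least $2^k-C$. Suppose that $\inf_{(c,\infty)}F>-\infty$, and that $\psi\ge c$ on $\Gamma^-_\vartheta$ for all $\vartheta$ in a set $I\subset(a,b)$. Lemma \ref{lem-area} then gives $(1-2\eps)|I|\le\sqrt{12\gamma\eps|I|}$ for every $\eps$, so $|I|=0$. The choice $c=-\infty$ shows that $F$ is not bounded below. Finite values of $c$ show that $\inf_{\Gamma_\vartheta^-}\psi=-\infty$ for almost every $\vartheta\in(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-structure}]
We have $\bv=q\be^\perp$ and $P+\frac12|\bv|^2=F(\psi)$, and $\psi$ takes every real value. The theorem follows from \eqref{side} and Proposition \ref{prop-angle}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-half}]
Normalize $\psi=0$ on the boundary. Extend $\psi$ as an odd function and $P$ as an even function of $x_2$. The extended flow is locally Lipschitz, and it is $C^2$ away from the axis $S_0$. The function $F$ is even and continuous, and it is $C^2$ away from zero. The angle $\theta$ is constant on the axis. We remove this value from $\mcV$, and we take $c_*=0$ in the proof of Proposition \ref{prop-cross}.

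With these choices, all isoclines and contact curves used above avoid the axis, so the proofs apply unchanged. If $\theta$ were not constant, we would obtain both $F(+\infty)=+\infty$ and $\inf F=-\infty$. This is impossible for an even function.
\end{proof}

\section{The optimal exponent}\label{sec-exponent}

We now assume $\gamma<1$ and derive a contradiction. By \eqref{side} and Proposition \ref{prop-angle}, after a rotation we have
\[
-\frac\pi2<\theta<\frac\pi2,\qquad \partial_1\psi>0,\qquad F(+\infty)=+\infty,\qquad\liminf_{c\to-\infty}F(c)=-\infty .
\]

\begin{lemma}\label{lem-ray}
There is no proper ray on which $\psi$ is bounded and $P$ is bounded below. Moreover, $\psi(\cdot,x_2)$ maps $\mbR$ onto $\mbR$ for every $x_2$.
\end{lemma}

\begin{proof}
Suppose that $c_*<\psi<c$ and $P\ge t$ on a proper ray. We may take $c_*$ with $F(c_*)<t$. Choose regular values $t_1<t_2$ of $P$ in $(F(c_*),t)$.

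In the coordinates $(s,\psi)$ we have, say, $s\to+\infty$ on the ray. So the ray crosses the rectangles $[s_0,s_1]\times[c_*,c]$ for a fixed $s_0$ and all large $s_1$. On the bottom side $P<t_1$. Hence each set $\{P=t_i\}$ contains an arc in the rectangle that runs from the side $s=s_0$ to a point $z_i$ on the side $s=s_1$. On this arc $\theta$ is monotone, and
\[
d(\bY-t_ix)=\be\,dG_i(\psi),\qquad G_i'=\sqrt{2(F-t_i)_+}\,.
\]
Integration by parts gives $|\bY(z_i)-t_iz_i|\le C$, with $C$ independent of $s_1$.

The side $s=s_1$ is a gradient line of length at most $c-c_*$. Along it
\[
|d\bY|\le(q+|P|/q)\,|d\psi|\le C(1+|x|)^\gamma|d\psi| .
\]
Therefore $(t_2-t_1)|z_1|\le C(1+|z_1|)^\gamma$. This is false for large $s_1$, because $\gamma<1$.

Each streamline is a graph over an open interval of the $x_2$-axis. If two streamlines $S_c$ and $S_{c'}$ had different intervals, then $\psi$ would lie between $c$ and $c'$ on a horizontal half-strip. By \eqref{Bernoulli} and interior estimates, $\nabla\psi$ and $P$ would be bounded on its middle line. We have just excluded this. So all the intervals coincide, and they equal $\mbR$.
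\end{proof}

The next lemma computes the force that turns the flow.

\begin{lemma}\label{lem-force}
Let $0<\eps<1/100$. One can achieve \eqref{normal} in such a way that, for some $c_1$ and $R_0$, the following holds for all $R\ge R_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The profile with $\kappa=\eps/R$ exists on $\{N\le R\}$, and there $\rho\le(1+3\eps)N$.
\item If $c\ge c_1$ and $N(c)\le R$, there are points $z_\pm\in S_c$ whose difference in height $W=x_2(z_+)-x_2(z_-)$ satisfies $0<W\le2(1+4\eps)R$, and
\begin{equation}\label{forcebound}
F(c)W\ge Y_2(z_+)-Y_2(z_-)\ge2(1-6\eps)\sigma(c)-2\sigma(c_1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop-angle} there are isoclines $\Gamma_\pm$, with angles $\vartheta_\pm\in\mcV$, such that
\[
\sin\vartheta_+-\sin\vartheta_-\ge2-\eps^2
\]
and $\inf\psi=-\infty$ on their descending rays. On their ascending rays $\psi\to+\infty$, by Lemma \ref{lem-iso}. Join $\Gamma_-$ to $\Gamma_+$ by a segment. Take a regular value $t$ of $P$ below the values on the segment, and let $D$ be the component of $\{P>t\}$ that contains the segment.

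Choose $c_*$ with $F(c_*)<t$. Then $S_{c_*}$ does not meet $\overline D$, and one component $\Lambda$ of $\partial D$ separates the two sets. Both descending rays reach $S_{c_*}$, so they cross $\Lambda$. We normalize $t=0$, and move the largest root of $F=\frac14$ to the level zero. Then \eqref{normal} holds. Also $\overline D\subset\{\psi>0\}$, because $\psi(\overline D)$ is an interval, unbounded above, on which $F\ge\frac12$.

For small $\kappa>0$, there is a contact arc close to the part of $\Lambda$ between the two isoclines. It runs from a point $x_-'\in\Gamma_-$ to a point $x_+'\in\Gamma_+$. Let $J'$ be the descending arc of $\Gamma_+$ from $x'_+$ to $S_0$. For small $\kappa$ we have $\Theta<0$ on $J'\setminus\{x'_+\}$. Fix $c_1$ above the values of $\psi$ on these two arcs.

Let $c\ge c_1$, and suppose that the profile exists on $[0,c]$. Continue the contact arc in both directions. By \eqref{center}, $da_2=-r\cos\theta\,\omega<0$, so the curve does not close up. It has $P\ge0$, so by Lemma \ref{lem-ray} both of its ends reach $S_c$. We obtain a crosscut of $\{\psi<c\}$, oriented from a point $z_-$ to a point $z_+$.

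The arc $J'$ leaves the crosscut on its left, where $\Theta<0$, and ends on the unbounded line $S_0$. Hence the bounded region cut off by the crosscut lies on its right. Since $\{\psi<c\}$ is the side of smaller $x_1$ of the graph $S_c$, this means that $z_+$ is higher than $z_-$. Thus $W>0$.

At $x'_\pm$ we have $a_2=-\kappa^{-1}\sin\vartheta_\pm+O(1)$. So for small $\kappa$,
\[
a_2(x'_-)-a_2(x'_+)\ge2(1-\eps^2)/\kappa .
\]
Since $a_2$ decreases and $x_2=a_2+r\sin\theta$, it follows that
\[
W\le2r(c)-2(1-\eps^2)/\kappa=2\rho(c)+2\eps R .
\]
The second identity in \eqref{center} gives
\[
Y_2(z_+)-Y_2(z_-)-\Pi(c)W=\int\big(\Pi(c)-\Pi(\psi)\big)\,|da_2| .
\]
The integrand is nonnegative. Between $x_-'$ and $x_+'$ we have $\Pi(\psi)\le\kappa\sigma(c_1)$. On the other hand, $dY_2=P\,dx_2\le F(c)\,dx_2$ as we go up along $S_c$. Therefore
\begin{equation}\label{boot}
F(c)W\ge Y_2(z_+)-Y_2(z_-)\ge2(1-\eps^2)\big(\Pi(c)/\kappa-\sigma(c_1)\big).
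\end{equation}

As long as $\rho\le2R$, inequality \eqref{boot} gives $\Pi\le3\eps F+\kappa\sigma(c_1)\le4\eps F$ for large $R$. On $[0,c_1]$ the same bound follows from \eqref{easy}. So $Q\ge\sqrt{1-4\eps}\,V$ and $\rho\le(1+3\eps)N$. By continuation this proves (i), and with it the bound on $W$. It also gives $\Pi/\kappa\ge(1-5\eps)\sigma$. Inserting this into \eqref{boot} proves \eqref{forcebound}.
\end{proof}

The points $z_\pm$ may be very far from the origin. To use the growth assumption we need a point of $S_c$ that is not.

\begin{lemma}\label{lem-growth}
With the normalization of Lemma \ref{lem-force}, $N(c)\to\infty$ as $c\to\infty$, and $\sigma(c)\le CN(c)^{1+2\gamma}$ for large $c$.
\end{lemma}

\begin{proof}
Place the origin at a point where $\psi<0$. Then $\psi<0$ on the negative $x_1$-axis. Let $R$ be large, let $c>0$ satisfy $N(c)\le R$, and put $\ell=16R/\eps$. The profile in Lemma \ref{lem-force} has $\rho<r<\ell/8$ on $[0,c]$. We shall maximize
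\[
f(x)=\rho(\psi(x))-|x-\bb|
\]
for a suitable center $\bb$. Let $\mathcal C$ be the part in $\{x_2\ge0\}$ of the disk with center $(-\ell,-\ell/4)$ and radius $\ell/2$.

Suppose first that $\mathcal C$ meets $S_0$. Take $\bb=(-\ell,-\ell/4)$, and maximize $f$ over $\{0\le\psi\le c,\ x_2\ge0\}$. The maximum is at least $-\ell/2$, so at a maximum point $\ell/4\le|x-\bb|<\ell$. In particular $x_1<0$, and hence $x_2>0$.

Otherwise $\psi<0$ on $\mathcal C$. Then we take $\bb=(-\ell,\ell/8)$, so that $B_{\ell/8}(\bb)\subset\mathcal C$, and maximize $f$ over $\{0\le\psi\le c\}$.

In both cases we find a local maximum point of $f$ in $\{0\le\psi\le c\}$ with $\ell/8\le|x-\bb|\le2\ell$. It does not lie on $S_0$, since there $|\nabla\rho(\psi)|=q/Q(0)>1$. It does not lie in $\{0<\psi<c\}$ either. Indeed, at a critical point $q=Q(\psi)$, and then \eqref{Bernoulli} and \eqref{profile} give
\[
\Delta f=\frac{\Pi'}{Q}-\frac1{|x-\bb|}=\frac1r-\frac1{|x-\bb|}>0 .
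\]
So the point lies on $S_c$, and $\dist(0,S_c)\le4\ell$. By \eqref{growth}, $c\le CR^{1+\gamma}$. This shows that $N$ is unbounded, and that $U(R)\le CR^{1+\gamma}$.

For large $c$, inequality \eqref{forcebound} with $R=N(c)$ gives $V^2\ge\sigma/N$. Hence for large $n$,
\[
C n^{1+\gamma}\ge U(2n)\ge\int_n^{2n}V\,dN\ge\sqrt{n\,\sigma(U(n))/2}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $p\in(1+2\gamma,3)$, $A>2$ and $\eps\in(0,1/100)$, and use the normalization of Lemma \ref{lem-force}. From now on we write $\sigma(n)$ for $\sigma(U(n))$. Then $F(U)=\frac12(U')^2$ and $d\sigma=(U')^2dn$.

\medskip
{\bf Step 1: Calibration.}
For large $R$ let $c=U(R)$. Let $z_\pm$ be given by Lemma \ref{lem-force}, and let $y_\pm$ be their heights. Let $g$ be any Lipschitz function on $[y_-,y_+]$ with $g(y_\pm)=c$. By Lemma \ref{lem-ray} and $\partial_1\psi>0$, the equation $\psi(x_1,y)=g(y)$ defines a Lipschitz path from $z_-$ to $z_+$. Along it, \eqref{force} and \eqref{Bernoulli} give
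\[
dY_2=\Big(g'\,\partial_2\psi+F(g)-\tfrac12q^2\Big)dy\le\Big(\tfrac12(g')^2+F(g)\Big)dy .
\]
Since $\sigma(R)\to\infty$, we conclude from \eqref{forcebound} that
\begin{equation}\label{calibration}
2(1-7\eps)\sigma(R)\le\int_{y_-}^{y_+}\Big(\tfrac12(g')^2+F(g)\Big)dy .
\end{equation}

\medskip
{\bf Step 2: The competitor.}
Write $R=Ab$, and put
\[
W_0=(1+4\eps)R,\qquad \lambda(s)=\frac{s}{\sqrt{s^2-1}},\qquad \tau=(1+4\eps)\lambda(A).
\]
The function $h(y)=\sqrt{b^2+y^2/\tau^2}$ satisfies $h(W_0)=R$. Since $W\le2W_0$, we may take
\[
g(y)=U\Big(h\big(|y-\tfrac12(y_++y_-)|+W_0-\tfrac12W\big)\Big).
\]
The substitution $n=h(y)$ gives $dy=\tau\lambda(n/b)\,dn$. So the right-hand side of \eqref{calibration} is at most
\[
\int_0^{W_0}U'(h)^2\big(1+(h')^2\big)dy=2\int_b^R\big(1+\mcK(n/b)\big)\,d\sigma(n),
\]
where
\[
\mcK=\frac12\Big(\tau\lambda+\frac1{\tau\lambda}\Big)-1\ge0 .
\]
Thus for all $b$ larger than some $b_0$,
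\begin{equation}\label{linearineq}
\sigma(b)\le\int_b^{Ab}\mcK(n/b)\,d\sigma(n)+7\eps\,\sigma(Ab).
\end{equation}

\medskip
{\bf Step 3: The Mellin transform.}
By Lemma \ref{lem-growth}, the number $Z=\int_{b_0}^\infty\sigma(b)b^{-p-1}db$ is finite and positive. Integration by parts gives $\int_{b_0}^\infty n^{-p}d\sigma(n)\le pZ$. Multiply \eqref{linearineq} by $b^{-p-1}$, integrate over $(b_0,\infty)$, and divide by $Z$. We obtain
\[
1\le p\int_1^A\mcK(s)s^{p-1}ds+7\eps A^p .
\]
This inequality no longer involves the flow. We let $\eps\to0$, and then $A\to\infty$. For $\eps=0$ and $s\le A$ we have $1\le\tau\le\lambda(s)$. Hence $\mcK\le C\lambda$ on $(1,2)$ and $\mcK\le Cs^{-4}$ on $(2,A)$, so dominated convergence applies. With $\mcK_0=\frac12(\lambda+\lambda^{-1})-1$ and $p<3$, we arrive at
\[
1\le p\int_1^\infty\mcK_0(s)s^{p-1}ds<3\int_1^\infty\mcK_0(s)s^2\,ds .
\]
But
\[
\int_1^S\mcK_0(s)s^2\,ds=\frac{(S^2-1)^{3/2}}3+\frac{(S^2-1)^{1/2}}2-\frac{S^3-1}3\longrightarrow\frac13
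\]
as $S\to\infty$. This contradiction completes the proof.
\end{proof}

\begin{remark}
For the flow \eqref{ex-parabola}, $\sigma(n)$ is asymptotic to $n^3/3$. The functions $U(\sqrt{b^2+y^2})$ are, up to lower order terms, the vertical cross-sections of its stream function. This explains the choice of competitors, and the equality at $p=3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAC} G. Alberti, L. Ambrosio and X. Cabr\'e, \emph{On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property}, Acta Appl. Math. 65 (2001), 9--33.

\bibitem{AC} L. Ambrosio and X. Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\mbR^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000), 725--739.

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25 (1997), 69--94.

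\bibitem{DR} F. De Regibus and D. Ruiz, \emph{Monotone heteroclinic solutions to semilinear PDEs in cylinders and applications}, Calc. Var. Partial Differential Equations (2025).

\bibitem{Far} A. Farina, \emph{One-dimensional symmetry for solutions of quasilinear equations in $\mbR^2$}, Boll. Unione Mat. Ital. Sez. B (8) 6 (2003), 685--692.

\bibitem{GG} N. Ghoussoub and C. Gui, \emph{On a conjecture of De Giorgi and some related problems}, Math. Ann. 311 (1998), 481--491.

\bibitem{GLXX} C. Gui, Q. Li, C. Xie and H. Xu, \emph{Pressure estimates and classifications for steady $H^1_{\rm loc}$-solutions to two-dimensional incompressible Euler equations}, arXiv:2609.32647.

\bibitem{GWXY} C. Gui, X. Wang, H. Xu and W. Yang, \emph{A necessary and sufficient condition for steady Euler flows to be shear flows in an infinite strip}, arXiv:2611.29514.

\bibitem{GXX} C. Gui, C. Xie and H. Xu, \emph{On a classification of steady solutions to two-dimensional Euler equations}, Comm. Math. Phys. (2026); arXiv:2405.15327.

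\bibitem{HN17} F. Hamel and N. Nadirashvili, \emph{Shear flows of an ideal fluid and elliptic equations in unbounded domains}, Comm. Pure Appl. Math. 70 (2017), 590--608.

\bibitem{HN19} F. Hamel and N. Nadirashvili, \emph{A Liouville theorem for the Euler equations in the plane}, Arch. Ration. Mech. Anal. 233 (2019), 599--642.

\bibitem{Mira} P. Mira, \emph{Overdetermined elliptic problems in topological disks}, J. Differential Equations 264 (2018), 6994--7005.

\bibitem{Mos} L. Moschini, \emph{New Liouville theorems for linear second order degenerate elliptic equations in divergence form}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 11--23.

\bibitem{Nev} R. Nevanlinna, \emph{Analytic Functions}, Springer, 1970.

\bibitem{Vil} S. Villegas, \emph{A simple proof of the optimal power in Liouville theorems}, arXiv:2003.04400.

\end{thebibliography}

\end{document}
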